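\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Effb}{\overline{\operatorname{Eff}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Effective cycles and secant varieties]{Effective cycles on blow-ups of projective space \\ at points of a rational normal curve}
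\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the pseudoeffective cones of cycles of every dimension on the blow-up of $\P^n$ at any number of points of a rational normal curve. The cones are rational polyhedral. They are spanned by linear spaces in the exceptional divisors and by joins of the points with secant varieties of the curve. This answers a question of Coskun, Lesieutre and Ottem. We also compute the cones of the blow-up along the curve itself, proving a conjecture of Gould and Liu. One ingredient is a sharp bound for the multiplicity of a projective variety along an arbitrary nondegenerate curve. The same method shows that secant varieties of curves of any genus and large degree are extremal.
\end{abstract}

\maketitle

\section{Introduction}

On a Mori Dream Space the cones of curves and of divisors are rational polyhedral, but the cones of cycles of intermediate dimension need not be \cite[Example 6.10]{DELV}. The main general tool for computing all of them is a group action with finitely many Borel orbits \cite{FMSS}. In this paper we compute all of them for a family of varieties of arbitrary dimension and arbitrarily large Picard number whose automorphism groups are finite.

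Let $X_\Gamma^n$ be the blow-up of $\P^n$ at a set $\Gamma=\{p_1,\dots,p_r\}$ of distinct points, and let $\Effb_k(X_\Gamma^n)$ be its pseudoeffective cone of $k$-cycles, $1\le k\le n-1$. Coskun, Lesieutre and Ottem \cite{CLO} began the study of these cones. For very general $\Gamma$, they proved that the cone is \emph{linearly generated}, that is, spanned by classes of linear spaces, when $r\le 2n-k+1$. Bini and Ugaglia \cite{BU} recently found the exact range of linear generation for surfaces in $\P^4$. Laface and Ugaglia \cite{LU} showed that all the cones cease to be polyhedral once the very general points are numerous enough.

Points on a rational normal curve $C\subset\P^n$ behave differently. They are linearly general, and Castravet and Tevelev \cite{CT} proved that $X_\Gamma^n$ is then a Mori Dream Space for every $r$. Its extremal divisors, and the base loci of its linear systems \cite{BDP}, \cite{LPS}, are described by the following varieties.

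\begin{definition}
For $t\ge1$, let $\sigma_t=\sigma_t(C)$ be the closure of the union of the linear spaces spanned by $t$ points of $C$. Set $\sigma_0=\emptyset$. For a finite set $I\subset C$, let $J(I,t)$ be the join of the span of $I$ with $\sigma_t$. If $|I|+2t=k+1\le n$, then $J(I,t)$ has dimension $k$.
\end{definition}

The closing question of \cite[\S6]{CLO} asks whether $\Effb_k(X_\Gamma^n)$ is finitely generated for $\Gamma\subset C$, and whether these joins generate it. For arbitrary $r$, the answer was known for divisors \cite{CT} and for curves \cite{CLO}, and was left open there already for surfaces. Our main theorem gives a complete answer. We write $H_k$ for the class of a general $k$-plane and $E_{i,k}$ for the class of a $k$-plane in the $i$th exceptional divisor.

\begin{theorem*}[\ref{thm-main}]
Let $\Gamma$ be a set of $r>k$ points on a rational normal curve in $\P^n$. Then $\Effb_k(X_\Gamma^n)$ is spanned by the classes $E_{i,k}$ and the proper transforms of the joins $J(I,t)$ with $I\subset\Gamma$ and $|I|+2t=k+1$. The class of $J(I,t)$ is a positive multiple of
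\[
(n-k+t)\Big(H_k-\sum_{p_i\in I}E_{i,k}\Big)-t\sum_{p_i\notin I}E_{i,k}.
\]
\end{theorem*}

In particular, the effective cones are closed and do not depend on the position of the points on the curve. They are linearly generated exactly when $r\le 2n-k+1$. For every larger $r$, all the listed classes span extremal rays (Corollary \ref{cor-rays}).

The proof keeps track of the multiplicity of a cycle along $C$, even though $C$ is not blown up. It therefore also determines the cones of $\Bl_C\P^n$. Gould and Liu \cite{GL} computed these for curves, surfaces and divisors, and showed that $\sigma_2$ is extremal. They conjectured that every secant variety, and its cone from a point of $C$, spans an extremal ray. This is part of the next result.

\begin{theorem*}[\ref{thm-curveblowup}]
Let $C\subset\P^n$ be a rational normal curve and let $2\le k\le n-2$. Then $\Effb_k(\Bl_C\P^n)$ is spanned by two classes supported on the exceptional divisor, a $(k+1)$-secant $k$-plane, and either $\sigma_t$ if $k=2t-1$, or $J(\{p\},t)$ if $k=2t$. The last class spans an extremal ray.
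\end{theorem*}

Both theorems rest on two kinds of inequalities. The first kind is valid for any curve. Its simplest instance extends the fact that a nondegenerate curve in $\P^n$ has degree at least $n$.

\begin{theorem*}[\ref{thm-anycurve}]
Let $C\subset\P^n$ be any irreducible nondegenerate curve, let $Z\subset\P^n$ be a variety of dimension $1\le k\le n-1$, and set $t=\lceil k/2\rceil$. Then
\[
\mult_CZ\le\frac{t}{n-k+t}\deg Z.
\]
If $k$ is odd and $Z\ne\sigma_t(C)$, the constant improves to $\frac{t-1}{n-t}$.
\end{theorem*}

The first bound is attained for every $n$ and $k$. The second implies that secant varieties of curves of any genus and large degree are extremal (Corollary \ref{cor-genus}). To prove such bounds, we intersect $Z$ with linear spaces spanned by some fixed points and some \emph{general} points of $C$. These intersections usually have positive dimension, but they are proper, and that is enough. For surfaces and threefolds singular along a rational normal curve, this reduces to an argument of Gould and Liu \cite[\S3]{GL}.

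The second kind of inequality is special to the rational normal curve. It bounds the sum of all the jumps of the function $p\mapsto\mult_pZ$ on $C$, and it comes from a globally generated vector bundle of rank two on $\Bl_C\P^n$. After a linear change of variables, the two kinds of inequalities cut out a lattice polytope whose vertices correspond to the joins.

We do not determine the cones for very general points outside the range treated in \cite{CLO}. For such points, Theorem \ref{thm-main} gives only an outer bound, by specialization.

\subsection*{The organization of the paper}
Section \ref{sec-prelim} fixes notation, records the classes of the joins and proves two elementary lemmas. Section \ref{sec-anycurve} bounds multiplicities along an arbitrary curve. Section \ref{sec-blowup} treats the blow-up along a rational normal curve. Section \ref{sec-points} contains the proof of the main theorem and its consequences.

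\section{Preliminaries}\label{sec-prelim}

The ground field is $\C$. Varieties and curves are irreducible, and the empty set has dimension $-1$. Throughout, $1\le k\le n-1$ and $c=n-k$.

\subsection*{Classes and multiplicities}
The classes $H_k,E_{1,k},\dots,E_{r,k}$ form a basis of $N_k(X_\Gamma^n)$. A $k$-dimensional subvariety of the $i$th exceptional divisor has class a positive multiple of $E_{i,k}$. Every other $k$-dimensional subvariety is the proper transform of some $Z\subset\P^n$, and its class is
\[
(\deg Z)H_k-\sum_i(\mult_{p_i}Z)E_{i,k};
\]
see \cite[\S2]{CLO}. For a curve $C\subset\P^n$, let $\mult_CZ$ be the multiplicity of $Z$ at the generic point of $C$ \cite[\S4.3]{Fulton}. It is zero if $C\not\subset Z$. We extend multiplicities linearly to cycles and use the following standard facts.

\begin{enumerate}
\item[(M1)] For every point $p$, we have $\mult_pZ\le\deg Z$.
\item[(M2)] If $\dim Z\ge1$ and $L$ is a hyperplane through $p$ that does not contain $Z$, then $\mult_p(L\cdot Z)\ge\mult_pZ$ \cite[\S12.4]{Fulton}.
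\item[(M3)] In a flat family, the multiplicity of the associated cycle at a fixed point is upper semicontinuous \cite[\S2]{CLO}.
\item[(M4)] For $p\in C$, we have $\mult_pZ\ge\mult_CZ$, with equality for all but finitely many $p$.
\end{enumerate}

\subsection*{Joins}
Let $C\subset\P^n$ be a smooth curve of genus $g$, embedded by a complete linear system of degree at least $2g+2t$. Then $\sigma_t(C)$ has dimension $2t-1$, and for every $p\in C$,
\begin{equation}\label{eq-secant}
\deg\sigma_t=\sum_{i=0}^{t}\binom{n-t+1-i}{t-i}\binom gi,\qquad
\mult_p\sigma_t=\sum_{i=0}^{t-1}\binom{n-t-i}{t-1-i}\binom gi.
\end{equation}
See \cite[\S5]{ENP}, and also \cite{CR} for $g=0$.

\begin{lemma}\label{lem-joins}
Let $C\subset\P^n$ be a rational normal curve, and let $I\subset C$ satisfy $|I|+2t=k+1$. There is a positive rational multiple $V(I,t)$ of the cycle $J(I,t)$ that has degree $c+t$, multiplicity $c+t$ at the points of $I$, and multiplicity $t$ at all other points of $C$.
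\end{lemma}

\begin{proof}
Any $n+1$ points of $C$ are linearly independent, so the span of $I$ meets $C$ only in $I$. This settles the case $t=0$. For $t\ge1$, projection from $I$ maps $C$ to a rational normal curve $C'\subset\P^{c+2t-1}$, and $J(I,t)$ is the cone over $\sigma_t(C')$. By \eqref{eq-secant}, its degree is $\binom{c+t}{t}$, which is also its multiplicity along the vertex. Its multiplicity at a point of $C\setminus I$ is $\binom{c+t-1}{t-1}=\frac{t}{c+t}\binom{c+t}{t}$.
\end{proof}

\subsection*{Two elementary lemmas}
The first lemma refines the linear generation of the cones for linearly independent points \cite[\S3]{CLO}. Its proof is a simple case of the St\"uckrad--Vogel intersection algorithm \cite{SV}.

\begin{lemma}\label{lem-span}
Let $x_1,\dots,x_m\in\P^n$ be linearly independent points with span $\Lambda$, and let $q\ge0$ be an integer. If $Z\subset\P^n$ is a variety of any dimension with $\dim(Z\cap\Lambda)\le q-1$, then
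\[
\sum_{i=1}^m\mult_{x_i}Z\le q\deg Z.
\]
\end{lemma}

\begin{proof}
We use induction on $m+\dim Z$. There is nothing to prove if $Z\cap\Lambda$ is empty, so assume that it is not. Then $m,q\ge1$.

Suppose that $Z\not\subset\Lambda$. Then $\dim Z\ge1$, and there is a hyperplane $L\supset\Lambda$ not containing $Z$. The inductive hypothesis applies to every component of $L\cdot Z$. This cycle has the same degree as $Z$, so the claim follows from (M2).

Suppose that $Z\subset\Lambda$, so that $\dim Z\le q-1$. Let $\Lambda'$ be the span of $x_1,\dots,x_{m-1}$. If $Z\subset\Lambda'$, then $x_m\notin Z$ and we conclude by induction. Otherwise $\dim(Z\cap\Lambda')\le q-2$. The first $m-1$ multiplicities then add up to at most $(q-1)\deg Z$, and (M1) bounds the last one.
\end{proof}

For $y\in\R^r$ and $S\subset\{1,\dots,r\}$, write $y(S)=\sum_{i\in S}y_i$, and let $\one_S$ be the indicator vector of $S$. The inequalities (2) below are of the same type as Edmonds' odd-set inequalities for matchings \cite{Edmonds}.

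\begin{lemma}\label{lem-polytope}
Suppose that $y\in[0,1]^r$ and $\tau\ge0$ satisfy
\begin{enumerate}
\item $y_1+\dots+y_r+2\tau\le k+1$;
\item $y(S)+\tau\le k-u$ for every integer $u\ge0$ and every $S$ with $|S|=k-2u$.
\end{enumerate}
Then $(y,\tau)$ is a convex combination of points $(\one_I,t)$, where $t\ge0$ is an integer and $|I|+2t\le k+1$.
\end{lemma}

\begin{proof}
Write $\tau=t+\theta$ with $t$ an integer and $0\le\theta<1$, and set $N=k+1-2t$. By (1), $N\ge2\theta$. If $N=1$, then (2) with $S=\emptyset$ and $u=t$ forces $\theta=0$. Hence $N\ge2$ whenever $\theta>0$.

Let $Q_N$ be the convex hull of the vectors $\one_I$ with $|I|\le N$. It suffices to show that $y$ lies in the polytope
\[
Q=(1-\theta)Q_N+\theta Q_{N-2},
\]
where the second summand is omitted if $\theta=0$. Every set $S$ with $s$ elements satisfies
\[
y(S)\le\rho(s):=(1-\theta)\min(s,N)+\theta\min(s,N-2).
\]
Indeed, this follows from $y_i\le1$ if $s\le N-2$, from (2) with $u=t$ if $s=N-1$, and from (1) if $s\ge N$.

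Let $w\in\R^r$, and order the indices so that the positive entries of $w$ are $w_1\ge\dots\ge w_\ell$. Summation by parts gives
\[
w\cdot y\le\sum_{s=1}^\ell w_sy_s\le\sum_{s=1}^\ell w_s\big(\rho(s)-\rho(s-1)\big).
\]
The right side is the value of $w$ at $(1-\theta)\one_I+\theta\one_{I'}\in Q$, where $I$ and $I'$ consist of the first $\min(\ell,N)$ and the first $\min(\ell,N-2)$ indices. So no linear form separates $y$ from $Q$.
\end{proof}

\section{Multiplicities along an arbitrary curve}\label{sec-anycurve}

In this section $C\subset\P^n$ is any nondegenerate curve and $Z\subset\P^n$ is a variety of dimension $k$. Our goal is the following theorem.

\begin{theorem}\label{thm-anycurve}
\leavevmode
\begin{enumerate}
\item Let $S\subset\P^n$ be a set of $s\ge0$ linearly independent points, and let $q$ be an integer with $\frac{k+s}2\le q\le k$. Then
\[
\sum_{p\in S}\mult_pZ+(n-k+q-s)\mult_CZ\le q\deg Z.
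\]
\item If $k=2t-1$ and $Z\ne\sigma_t(C)$, then $(n-t)\mult_CZ\le(t-1)\deg Z$.
\end{enumerate}
\end{theorem}

The first bound in the introduction is the case $S=\emptyset$, $q=\lceil k/2\rceil$. By Lemma \ref{lem-joins}, it is attained by $J(I,q)$ with $|I|\le1$ when $C$ is a rational normal curve.

In view of Lemma \ref{lem-span}, we need to control the intersection of $Z$ with a general secant space. This is done by a computation in the style of Terracini's lemma.

\begin{lemma}\label{lem-terracini}
Let $S$ be a set of $s$ linearly independent points, and let $m\ge1$ be such that $h=n+1-s-m\ge1$. Let $\Lambda$ be the span of $S$ and $m$ general points of $C$. Then these $s+m$ points are linearly independent. If $e=\dim(Z\cap\Lambda)\ge0$, there is an integer $0\le j\le m$ with
\[
e\le s+j-1\qquad\text{and}\qquad e+\min(j,h)\le k.
\]
If moreover $e=s+j-1$, then $Z$ contains the span of $S$ and $j$ general points of $C$.
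\end{lemma}

\begin{proof}
Near a smooth point of $C$, let $v(z)\in\C^{n+1}$ be a lift of a local parametrization. If $A\subset\C^{n+1}$ is a proper subspace, then $v(z)\notin A$ for general $z$. If $A$ has codimension at least two, projection from $A$ is nonconstant on $C$, so $v(z)$ and $v'(z)$ are independent modulo $A$ for general $z$. Choosing the points one at a time, we obtain a dense open set $U\subset C^m$ with the following properties. For $z=(z_1,\dots,z_m)\in U$, the set $S$ and the vectors $v(z_i)$ span a subspace $\widehat\Lambda_z\subset\C^{n+1}$ of codimension $h$, and any $h$ or fewer of the vectors $v'(z_i)$ are independent modulo $\widehat\Lambda_z$.

Let $W$ be a component of $\{(z,x)\in U\times Z: x\in\Lambda_z\}$ that dominates $U$ with general fiber of dimension $e$. Locally on $W$, lift $x$ to $\C^{n+1}$ and write
\[
x=x_S+\sum_{i=1}^m\lambda_iv(z_i),
\]
where $x_S$ lies in the span of $S$. Let $T$ be the set of indices $i$ for which $\lambda_i$ does not vanish identically on $W$, and let $j=|T|$. The fiber of $W$ over $z$ lies in the span of $S$ and the points $z_i$ with $i\in T$. This gives $e\le s+j-1$, together with the assertion about equality.

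At a general point of $W$, the map $W\to U$ is smooth and $\lambda_i\ne0$ for all $i\in T$. Choose local coordinates $z_1,\dots,z_m,w_1,\dots,w_e$ there. The vectors $x$ and $\partial x/\partial w_1,\dots,\partial x/\partial w_e$ span a subspace of $\widehat\Lambda_z$ of dimension $e+1$, while
\[
\frac{\partial x}{\partial z_i}\equiv\lambda_iv'(z_i)\pmod{\widehat\Lambda_z}.
\]
Hence the differential of $W\to\P^n$ has rank at least $e+\min(j,h)$. The image of this map lies in $Z$, so the rank is at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-anycurve}]
For (1), the hypothesis implies $q\ge s$. Apply Lemma \ref{lem-terracini} with $m=n-k+q-s$, so that $h=k+1-q$. If $e\ge q$, then $j\ge q-s+1\ge h$, and we get the contradiction $k\ge e+h\ge k+1$. Thus $\dim(Z\cap\Lambda)\le q-1$. The inequality follows from Lemma \ref{lem-span} and (M4).

For (2), take $S=\emptyset$ and $m=n-t$, so that $h=t+1$. Suppose that $e\ge t-1$. Then $j\ge t$, and the inequality $e+\min(j,t+1)\le2t-1$ forces $e=t-1$ and $j=t$. Therefore $Z\supset\sigma_t(C)$. Since $\sigma_t(C)$ has dimension $2t-1$, the two varieties are equal, contrary to the hypothesis. Hence $e\le t-2$, and Lemma \ref{lem-span} applies with $q=t-1$.
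\end{proof}

\begin{corollary}\label{cor-genus}
Fix $g\ge0$ and $t\ge2$. Let $C\subset\P^n$ be a smooth curve of genus $g$ embedded by a complete linear system of sufficiently large degree. Then the proper transform of $\sigma_t(C)$ spans an extremal ray of $\Effb_{2t-1}(\Bl_C\P^n)$.
\end{corollary}

\begin{proof}
Put $k=2t-1$. Let $H$ be the hyperplane class, $\iota\colon E\to\Bl_C\P^n$ the exceptional divisor, and $f$ the class of a fiber of $E\to C$. The class $\alpha=\iota_*\big(f\cdot(-E|_E)^{k-2}\big)$ has degree $\mult_CZ$ on the proper transform of $Z$ \cite[\S4.3]{Fulton}. Its degree on a subvariety $W\subset E$ is $-f\cdot(-E|_E)^{k-1}\cdot W\le0$, because $-E$ is ample on the fibers. By Theorem \ref{thm-anycurve}(2), the class
\[
\psi=(t-1)H^k-(n-t)\alpha
\]
is nonnegative on the closed cone $K$ spanned by all $k$-dimensional subvarieties other than the proper transform $\sigma$ of $\sigma_t$. By \eqref{eq-secant}, $n\mult_C\sigma_t/\deg\sigma_t$ tends to $t$ as $n\to\infty$. So $\psi\cdot\sigma<0$ for large $n$.

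The pseudoeffective cone contains no line \cite{FL}, so it equals $\R_{\ge0}\sigma+K$. Suppose that $\sigma=(x_1\sigma+\kappa_1)+(x_2\sigma+\kappa_2)$ with $x_i\ge0$ and $\kappa_i\in K$. Applying $\psi$ gives $x_1+x_2\ge1$. The pseudoeffective classes $(x_1+x_2-1)\sigma$, $\kappa_1$ and $\kappa_2$ then add up to zero, so $\kappa_1=\kappa_2=0$.
\end{proof}

\section{The blow-up along a rational normal curve}\label{sec-blowup}

From now on $C\subset\P^n$ is a rational normal curve. Theorem \ref{thm-anycurve} involves at most $k$ special points. The next inequality involves all the points of $C$ at once. The sum in it is finite by (M4).

\begin{theorem}\label{thm-jumps}
Let $Z\subset\P^n$ be a variety of dimension $k$, and let $\mu=\mult_CZ$. Then
\[
\sum_{p\in C}(\mult_pZ-\mu)+(2n-k+1)\mu\le(k+1)\deg Z.
\]
Equality holds for all the joins $J(I,t)$ of dimension $k$.
\end{theorem}

Let $Y=\Bl_C\P^n$, with exceptional divisor $\iota\colon E\to Y$ and hyperplane class $H$. The normal bundle of $C$ is $\cO_{\P^1}(n+2)^{\oplus(n-1)}$, so $E\cong C\times\P^{n-2}$. If $f$ and $\xi$ are the pullbacks of the hyperplane classes of $C\cong\P^1$ and $\P^{n-2}$, then
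\begin{equation}\label{eq-restrict}
H|_E=nf,\qquad E|_E=(n+2)f-\xi,\qquad f^2=0.
\end{equation}
For $k\ge2$ and $\beta\in N_k(Y)$, define
\[
a(\beta)=H^k\cdot\beta,\qquad \mu(\beta)=\iota_*(f\xi^{k-2})\cdot\beta,\qquad \nu(\beta)=\iota_*(\xi^{k-1})\cdot\beta.
\]
On the proper transform $\widetilde Z$ of a variety $Z$, we have $a=\deg Z$ and $\mu=\mult_CZ$, as in the proof of Corollary \ref{cor-genus}. We will bound $\nu$ from above and from below.

\begin{lemma}\label{lem-segre}
For $k\ge2$, the linear form $\varphi=(k+1)a-(2n-k+1)\mu-\nu$ is nonnegative on $\Effb_k(Y)$.
\end{lemma}

\begin{proof}
In suitable coordinates, the ideal of $C$ is generated by the maximal minors of
\[
M=\begin{pmatrix}x_0&x_1&\cdots&x_{n-1}\\ x_1&x_2&\cdots&x_n\end{pmatrix}\colon\ \cO_{\P^n}^{\oplus n}\longrightarrow\cO_{\P^n}(1)^{\oplus2}.
\]
These minors annihilate the cokernel of $M$, which is therefore a sheaf on $C$. The image of $M|_C$ is a subbundle $\cO_{\P^1}(n-1)\subset\cO_{\P^1}(n)^{\oplus2}$, so the cokernel is $\cO_{\P^1}(n+1)$. Let $G$ be the image of the pullback of $M$ to $Y$. It is globally generated, and it fits in an exact sequence
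\[
0\longrightarrow G\longrightarrow\cO_Y(H)^{\oplus2}\longrightarrow\iota_*\cO_E\big((n+1)f\big)\longrightarrow0.
\]
Since $E$ is a Cartier divisor, $G$ is a vector bundle of rank two.

Write $s(G)=1/c(G^\vee)$. Its component $s_k(G)$ is the pushforward of the $(k+1)$st power of the tautological class on the bundle of rank one quotients of $G$. That class is base point free, so $s_k(G)$ is nonnegative on every $k$-dimensional subvariety of $Y$.

It remains to compute $s_k(G)$. The rational class $L=\frac{n+1}{n}H$ restricts to $(n+1)f$ on $E$. By Grothendieck--Riemann--Roch, $\ch(G)=2e^H-e^L+e^{L-E}$. Consequently
\[
s(G)=\frac{1-L}{(1-H)^2(1-L+E)}=\frac1{(1-H)^2}-\frac{E}{(1-H)^2(1-L+E)}.
\]
By \eqref{eq-restrict}, the restrictions of $(1-H)^{-2}$ and $L-E$ to $E$ are $1+2nf$ and $\xi-f$. Hence
\begin{align*}
s_k(G)&=(k+1)H^k-\iota_*\big((\xi-f)^{k-1}+2nf\xi^{k-2}\big)\\
&=(k+1)H^k-\iota_*\big(\xi^{k-1}+(2n-k+1)f\xi^{k-2}\big).
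\end{align*}
Intersection with this class is the form $\varphi$.
\end{proof}

\begin{lemma}\label{lem-normalcone}
If $Z\subset\P^n$ is a variety of dimension $k\ge2$, then
\[
\nu(\widetilde Z)\ge\sum_{p\in C}(\mult_pZ-\mult_CZ).
\]
\end{lemma}

\begin{proof}
The intersection $D=E\cdot\widetilde Z$ is an effective $(k-1)$-cycle on $C\times\P^{n-2}$. Write $D=D_{\mathrm{hor}}+\sum_pD_p$, where every component of $D_{\mathrm{hor}}$ dominates $C$ and $D_p$ is supported on $\{p\}\times\P^{n-2}$. Since $\xi$ is nef,
\[
\mult_CZ=f\xi^{k-2}\cdot D_{\mathrm{hor}},\qquad \nu(\widetilde Z)=\xi^{k-1}\cdot D\ge\sum_p\deg D_p.
\]
So it is enough to prove that $\mult_pZ\le\mult_CZ+\deg D_p$ for each $p\in C$.

We may assume that $p=(1:0:\dots:0)$. On the chart $x_0=1$, use the coordinates $x_1$ and $y_i=x_i-x_1^i$ for $2\le i\le n$. Then $C$ is the $x_1$-axis and $p$ is the origin. As $\epsilon\to0$, the images of $Z$ under $(x_1,y)\mapsto(x_1,y/\epsilon)$ specialize to the normal cone of $Z\cap C$ in $Z$. As $k\ge2$, no component of this cone lies in the axis. Its cycle is therefore the fiberwise affine cone $\widehat D$ over $D$. By (M3),
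\[
\mult_pZ\le\mult_p\widehat D=\mult_p\widehat D_{\mathrm{hor}}+\deg D_p.
\]
The hyperplane $x_1=0$ contains no component of $\widehat D_{\mathrm{hor}}$. It cuts out the affine cone over the fiber of $D_{\mathrm{hor}}$ at $p$, which is a cycle of degree $f\xi^{k-2}\cdot D_{\mathrm{hor}}$. By (M2), $\mult_p\widehat D_{\mathrm{hor}}\le\mult_CZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-jumps}]
For the cycle $V(I,t)$ of Lemma \ref{lem-joins}, the left side is
\[
c|I|+(2c+k+1)t=(k+1)(c+t),
\]
so equality holds for the joins. For $k\ge2$, the inequality follows from Lemmas \ref{lem-segre} and \ref{lem-normalcone}. Let $k=1$. If $Z=C$, then $Z$ is the join $J(\emptyset,1)$. Otherwise $\mu=0$, and we intersect $Z$ with a quadric that contains $C$ but not $Z$.
\end{proof}

\subsection*{The cones of $\Bl_C\P^n$}
We can now list generators for the cones of $Y$.

\begin{theorem}\label{thm-curveblowup}
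Let $2\le k\le n-2$ and $t=\lceil k/2\rceil$. Let $J=\sigma_t$ if $k$ is odd, and $J=J(\{p\},t)$ for a point $p\in C$ if $k$ is even. Then $\Effb_k(Y)$ is spanned by the subvarieties $\{p\}\times\P^k$ and $C\times\P^{k-1}$ of $E$, the proper transform of a $(k+1)$-secant $k$-plane, and the proper transform of $J$. The last class spans an extremal ray.
\end{theorem}

\begin{proof}
By the blow-up formula, $(a,\mu,\nu)$ are coordinates on $N_k(Y)$. Denote the four classes by $A$, $B$, $P$ and $V$, where $V$ is scaled as in Lemma \ref{lem-joins}. By \eqref{eq-restrict},
\[
A=(0,0,-1),\qquad B=(0,-1,n+2).
\]
The pairs $(a,\mu)$ for $P$ and $V$ are $(1,0)$ and $(c+t,t)$. Joins give equality in Theorem \ref{thm-jumps}, so Lemmas \ref{lem-segre} and \ref{lem-normalcone} imply $\varphi(P)=\varphi(V)=0$.

Every $k$-dimensional subvariety of $E\cong\P^1\times\P^{n-2}$ has class in the cone spanned by $A$ and $B$. For a proper transform $\widetilde Z$ with invariants $a$ and $\mu$, we have
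\[
[\widetilde Z]=\frac\mu t\,V+\Big(a-\frac{c+t}{t}\mu\Big)P+\varphi(\widetilde Z)\,A,
\]
because the forms $a$, $\mu$ and $\varphi$ agree on the two sides. The coefficients are nonnegative by Theorem \ref{thm-anycurve}(1) and Lemma \ref{lem-segre}. This proves the first assertion.

The form $\varphi+ta-(c+t)\mu$ takes the values $1$, $2c+t-1$, $t$ and $0$ on $A$, $B$, $P$ and $V$. Hence $V$ is extremal.
\end{proof}

\begin{remark}
For $k=n-1$, Theorem \ref{thm-anycurve}(1) shows that the cone is spanned by $E$ and the class $(t+1)H-tE$ of $J$, as in \cite{GL}. Together with Theorem \ref{thm-curveblowup}, this proves the conjecture of \cite[\S3]{GL} in all cases.
\end{remark}

\section{Points on a rational normal curve}\label{sec-points}

Let $\Gamma=\{p_1,\dots,p_r\}\subset C$. We identify subsets of $\Gamma$ with sets of indices. For $I\subset\Gamma$ and $t\ge0$, set
\[
V_{I,t}=(c+t)H_k-(c+t)\sum_{i\in I}E_{i,k}-t\sum_{i\notin I}E_{i,k}.
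\]
When $|I|+2t=k+1$, Lemma \ref{lem-joins} shows that $V_{I,t}$ is a positive multiple of the class of the proper transform of $J(I,t)$.

\begin{theorem}\label{thm-main}
If $r>k$, then $\Effb_k(X_\Gamma^n)$ is spanned by the classes $E_{i,k}$ and the classes $V_{I,t}$ with $I\subset\Gamma$ and $|I|+2t=k+1$.
\end{theorem}

\begin{proof}
Let $K$ be the cone spanned by these classes. It is closed and its generators are effective. So it suffices to show that $K$ contains the class of the proper transform $\widetilde Z$ of every $k$-dimensional variety $Z\subset\P^n$.

Note first that $K$ contains $V_{I,t}$ whenever $|I|+2t\le k+1$. Indeed, since $r>k$, there is a set $I\subset I'\subset\Gamma$ with $|I'|+2t=k+1$, and
\[
V_{I,t}=V_{I',t}+c\sum_{i\in I'\setminus I}E_{i,k}.
\]

Put $a=\deg Z$, $b_i=\mult_{p_i}Z$ and $\mu=\mult_CZ$. Since $2n-k+1=2c+k+1$, Theorem \ref{thm-jumps} and (M4) give
\begin{equation}\label{eq-A}
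\sum_{i=1}^r(b_i-\mu)+2c\mu\le(k+1)(a-\mu).
\end{equation}
In particular $\mu<a$. Next, let $u\ge0$ and let $S\subset\Gamma$ have $k-2u$ elements. These points are linearly independent, and Theorem \ref{thm-anycurve}(1) with $q=k-u$ reads
\[
\sum_{i\in S}b_i+(c+u)\mu\le(k-u)a.
\]
Subtracting $(k-u)\mu=(|S|+u)\mu$ from both sides, we obtain
\begin{equation}\label{eq-B}
\sum_{i\in S}(b_i-\mu)+c\mu\le(k-u)(a-\mu).
\end{equation}

Now define
\[
y_i=\frac{b_i-\mu}{a-\mu},\qquad \tau=\frac{c\mu}{a-\mu}.
\]
By (M1) and (M4), $0\le y_i\le1$. Inequalities \eqref{eq-A} and \eqref{eq-B} are exactly the two hypotheses of Lemma \ref{lem-polytope}. Hence there is a convex combination
\[
(y,\tau)=\sum_{|I|+2t\le k+1}x_{I,t}\,(\one_I,t).
\]
We have $a=\frac{a-\mu}{c}(c+\tau)$ and $b_i=\frac{a-\mu}{c}(\tau+cy_i)$. Therefore
\[
[\widetilde Z]=\frac{a-\mu}{c}\sum_{|I|+2t\le k+1}x_{I,t}\,V_{I,t}\in K.\qedhere
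\]
\end{proof}

Dualizing gives the nef cones in every codimension.

\begin{corollary}\label{cor-nef}
Let $r>k$. The class $w_0H_{n-k}-\sum_iw_iE_{i,n-k}$, with $w_1\ge\dots\ge w_r$, is nef on $X_\Gamma^n$ if and only if $w_r\ge0$ and
\[
(n-k)\sum_{i=1}^{k+1-2t}w_i+t\sum_{i=1}^rw_i\le(n-k+t)\,w_0
\]
for all integers $0\le t\le\frac{k+1}2$.
\end{corollary}

All the secant varieties and their joins become extremal at the same value of $r$.

\begin{corollary}\label{cor-rays}
If $k<r\le2n-k+1$, then $\Effb_k(X_\Gamma^n)$ is linearly generated. If $r>2n-k+1$, every generator in Theorem \ref{thm-main} spans an extremal ray. In this case the cone has exactly
\[
r+\sum_{t=0}^{\lceil k/2\rceil}\binom{r}{k+1-2t}
\]
extremal rays, and it is not linearly generated.
\end{corollary}

\begin{proof}
Write classes as $aH_k-\sum b_iE_{i,k}$. On a generator $V_{I,t}$, the form $(k+1)a-\sum b_i$ takes the value $t(2n-k+1-r)$. If this is nonnegative, then $(b_i/a)_i$ is a point of $[0,1]^r$ with coordinate sum at most $k+1$. Such a point is a convex combination of vectors $\one_S$ with $|S|\le k+1$, by Lemma \ref{lem-polytope} with $\tau=0$. So $V_{I,t}$ is a nonnegative combination of classes of $k$-planes.

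Now let $r>2n-k+1$ and fix a generator $V_{I,t}$. Set
\[
\eta=\frac{2n-k+1-|I|}{r-|I|}\in(0,1),\qquad
\ell=(k+1+|I|)\,a-2\sum_{i\in I}b_i-\eta\sum_{i\notin I}b_i.
\]
The form $\ell$ is positive on every $E_{i,k}$. For $|I'|+2t'=k+1$, substitution gives
\[
\ell(V_{I',t'})=c\,\big(|I\setminus I'|+(1-\eta)\,|I'\setminus I|\big).
\]
Thus $\ell$ vanishes on $V_{I,t}$ and is positive on all the other generators. Finally, the classes $E_{i,k}$ are independent and span the face $a=0$, so they are extremal as well.
\end{proof}

\begin{example}
For $k=2$, the cone is spanned by planes in the exceptional divisors, planes through three points of $\Gamma$, and cones over $C$ with vertex in $\Gamma$. This is the case singled out at the end of \cite{CLO}. For $r\ge2n-1$, it follows that the class
\[
(r+n-2)H_{n-2}-(n-1)\sum_{i=1}^rE_{i,n-2}
\]
is nef. It vanishes on each of the $r$ cones over $C$. For $k=3$ and $r\ge 2n-1$, cones over $C$ no longer suffice, since the secant threefold $\sigma_2$ spans a further ray.
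\end{example}

\begin{remark}
Pseudoeffective cones can only grow when very general points are specialized \cite[\S2]{CLO}. So Corollary \ref{cor-rays} recovers the linear generation theorem of \cite[\S4]{CLO} for $2n-k+1$ very general points. Since any $n+3$ linearly general points lie on a rational normal curve, it also contains the theorem of \cite[\S3]{CLO} on surfaces in the blow-up of $\P^4$ at seven linearly general points.
\end{remark}

Castelnuovo theory suggests that points on a rational normal curve are the most special linearly general configurations. Our proof uses general points of the curve, and so it does not decide the following.

\begin{question}
Let $\Gamma'$ be any set of $r$ linearly general points in $\P^n$, and let $\Gamma$ be a set of $r$ points on a rational normal curve. Is $\Effb_k(X_{\Gamma'}^n)\subseteq\Effb_k(X_\Gamma^n)$ for all $k$ and $r$?
\end{question}

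\begin{thebibliography}{99}

\bibitem{BU} G. Bini and L. Ugaglia, \emph{Fiber and linear generation of cycle cones on point blowups}, arXiv:2612.45495.

\bibitem{BDP} M. C. Brambilla, O. Dumitrescu and E. Postinghel, \emph{On the effective cone of $\P^n$ blown-up at $n+3$ points}, Exp. Math. \textbf{25} (2016).

\bibitem{CT} A.-M. Castravet and J. Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. \textbf{142} (2006).

\bibitem{CR} C. Ciliberto and F. Russo, \emph{Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. \textbf{200} (2006).

\bibitem{CLO} I. Coskun, J. Lesieutre and J. C. Ottem, \emph{Effective cones of cycles on blowups of projective space}, Algebra Number Theory \textbf{10} (2016); arXiv:1603.04808.

\bibitem{DELV} O. Debarre, L. Ein, R. Lazarsfeld and C. Voisin, \emph{Pseudoeffective and nef classes on abelian varieties}, Compos. Math. \textbf{147} (2011).

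\bibitem{Edmonds} J. Edmonds, \emph{Maximum matching and a polyhedron with $0,1$-vertices}, J. Res. Nat. Bur. Standards \textbf{69B} (1965).

\bibitem{ENP} L. Ein, W. Niu and J. Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. \textbf{222} (2020).

\bibitem{FL} M. Fulger and B. Lehmann, \emph{Positive cones of dual cycle classes}, Algebr. Geom. \textbf{4} (2017).

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{FMSS} W. Fulton, R. MacPherson, F. Sottile and B. Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. \textbf{4} (1995).

\bibitem{GL} B. Gould and Y. Liu, \emph{Cones of effective cycles on blow ups of projective spaces along rational curves}, arXiv:2308.13964.

\bibitem{LPS} A. Laface, E. Postinghel and L. J. Santana S\'anchez, \emph{On linear systems with multiple points on a rational normal curve}, arXiv:2205.04184.

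\bibitem{LU} A. Laface and L. Ugaglia, \emph{Maximal multipoint Seshadri constants and non-polyhedral nef cones}, arXiv:2612.07738.

\bibitem{SV} J. St\"uckrad and W. Vogel, \emph{An algebraic approach to the intersection theory}, Queen's Papers in Pure and Appl. Math. \textbf{61} (1982).

\end{thebibliography}

\end{document}
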